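\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathbb E}
\newcommand{\p}{\mathbb P}
\newcommand{\f}{\mathbf f}
\newcommand{\bb}{\mathbf b}
\newcommand{\tP}{\tilde P}
\newcommand{\one}{\mathbf 1}

\begin{document}

\title{Concentration of random discrete concave functions\\
with periodic Hessians by local dilation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Hives, which link Littlewood--Richardson coefficients to random matrices, are
discrete concave functions on the equilateral lattice. Those with an
$n$-periodic Hessian of average $-s$ are described by a polytope $P_n(s)$ of
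mean zero functions on the $n\times n$ torus. Narayanan proved that a uniformly
random $g\in P_n(s)$ satisfies $\|g\|_\infty\le n^{7/4+\epsilon}$ with
probability tending to $1$, provided that some subgradient $w$ of the surface
tension at $s$ satisfies
\[
w_0^2+w_1^2+w_2^2<2(w_0w_1+w_1w_2+w_2w_0).
\]
We give a short proof of this theorem. Under the same hypothesis it yields the
stronger bound $\|g\|_\infty\le Cn^{3/2}\log^2n$. The main step is to freeze $g$
on the boundary of a region and dilate its fluctuations inside. The only tools
from convex geometry are the Brunn--Minkowski inequality and Borell's lemma.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Motivation from hives and random matrices}

A hive is a function on the lattice points of an equilateral triangle that is
concave across every unit rhombus. Knutson and Tao showed that counting integer
hives with given boundary values produces the Littlewood--Richardson
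coefficients \cite{KT1}, and that volumes of polytopes of real hives govern the
spectrum of a sum of two random Hermitian matrices \cite{KT2}. This leads one to
ask what a typical large hive looks like.

Narayanan \cite{Nar19,Nar} took up this question with periodic boundary
conditions. He introduced a surface tension $\sigma$, which later entered the
large deviation principles of Narayanan and Sheffield \cite{NS}, and proved the
concentration theorem that concerns us here. Recently Narayanan and Vu \cite{NV}
used optimal transport to show that $\sigma$ is strictly convex, and deduced
that a random periodic hive is within $o(n^2)$ of a quadratic for every average
Hessian. That conclusion comes without a rate. To our knowledge, the argument in
\cite{Nar} is the only earlier proof of the bound $n^{7/4+\epsilon}$.

\subsection{Overview}

Let $P_n(s)$ be the polytope of mean zero functions on the torus
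$\T_n=(\Z/n\Z)^2$ whose discrete Hessian is at most $s=(s_0,s_1,s_2)$. Put
$\f(s)=\lim_n|P_n(s)|^{1/(n^2-1)}$ and $\sigma=-\log\f$. Suppose that a
supergradient $w$ of $\f$ at $s$, or a subgradient $w$ of $\sigma$ at $s$,
satisfies
\begin{equation}\label{eq:cone}
w_0^2+w_1^2+w_2^2<2(w_0w_1+w_1w_2+w_2w_0).
\end{equation}
The main result of \cite{Nar}, Theorem 7.5 there, says that for $g$ uniform in
$P_n(s)$ and every $\epsilon>0$,
\begin{equation}\label{eq:goal}
\lim_{n\to\infty}\p\big[\|g\|_\infty>n^{7/4+\epsilon}\big]=0.
\end{equation}
We prove this in Theorem~\ref{thm:main}, with $Cn^{3/2}\log^2n$ in place of
$n^{7/4+\epsilon}$.

The proof has three steps. First, freezing the values at a set $\bb$ of vertices
costs $O(|\bb|\log n)$ in log-volume (Lemma~\ref{lem:pin}). This also gives the
existence of $\sigma$, with a rate. Second, we freeze $g$ along the boundary of
a set $A$ and dilate the remaining freedom inside $A$ by a factor $1+\eta$. The
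log-volume gained is about $(\eta-\eta^2/2)|A|$. The supergradient inequality
allows a gain of only about $\eta|A|-\eta\sum_A\Delta_wg$, where $\Delta_w$ is a
weighted Laplacian. The terms $\eta|A|$ cancel, and since $\eta$ may have either
sign, $\sum_A\Delta_wg$ is small (Lemma~\ref{lem:dilate}). Third,
(\ref{eq:cone}) makes $\Delta_w$ elliptic, so taking for $A$ the superlevel sets
of sines and cosines bounds every Fourier coefficient of $g$.

Several ideas are taken from \cite{Nar}: decoupling by a double layer of frozen
vertices, averaging over translations with the Brunn--Minkowski inequality, the
operator $\Delta_w$ and its discriminant, the use of the curvature of the
logarithm as the source of concentration, and the final passage from $\ell_2$ to
$\ell_\infty$. The lower bound on a central fiber in Lemma~\ref{lem:pin} is an
instance of Spingarn's inequality \cite{Spin}. The new step is the dilation,
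which resembles the rescaling by which pressure is computed in statistical
mechanics. Together with Lemma~\ref{lem:pin}, it replaces the two coverings of
$P_n(s)$ in \cite{Nar}, Bronshtein's theorem, the discrete Sobolev estimates,
the bounds on facet areas and the block-by-block anisotropic isoperimetric
inequality. No result of \cite{Nar} or \cite{NV} is assumed.

The proof ends in Subsection~\ref{ssec:main}. The last two subsections are
supplements, which recover the applications made in \cite{Nar} to the case
$s_0=s_1\le s_2$ and to honeycombs.

\section{Preliminaries}

Write the equilateral lattice $\Z+\Z\omega$, where $\omega=e^{2\pi i/3}$, as
$\Z^2$. The cube roots of unity become
\[
d_0=(0,1),\qquad d_1=(-1,-1),\qquad d_2=(1,0),
\]
whose sum is $0$. Indices $r$ are read modulo $3$. The unit rhombus $e_r(v)$ of
type $r$ has short diagonal $\{v,v+d_r\}$ and long diagonal
$\{v-d_{r+1},v-d_{r+2}\}$. Throughout, $n\ge9$, and $E(\T_n)$ is the set of the
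$3n^2$ unit rhombi of $\T_n$.

\begin{defn}[Discrete Hessian]
For a function $g$ on $\T_n$ or $\Z^2$, let
\[
\nabla^2g(e_r(v))=D_rg(v):=g(v-d_{r+1})+g(v-d_{r+2})-g(v)-g(v+d_r).
\]
\end{defn}

Up to the choice of base point, these are the operators $D_r$ of \cite{Nar}. With
$L_rg(v):=g(v+d_r)-2g(v)+g(v-d_r)$, expanding both sides shows that
\begin{equation}\label{eq:DL}
D_rg(v)+D_rg(v-d_r)=(L_{r+1}+L_{r+2}-L_r)g(v).
\end{equation}

We regard $t\in\R^3$ as the function on rhombi that equals $t_r$ on those of
type $r$. For $h:E(\T_n)\to\R$, let $\bar h\in\R^3$ list the averages of $h$ over
the three types. Thus $\bar h$ is the average of all translates of $h$, and
$\overline{\nabla^2g}=0$ for every $g:\T_n\to\R$. Inequalities between functions
are pointwise, and $|\cdot|$ denotes volume or cardinality.

\begin{defn}
For $t\in\R_{>0}^3$, let
\[
P_n(t):=\Big\{g:\sum_{v}g(v)=0,\ \nabla^2g\le t\Big\},\qquad
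\tP_n(t):=\{u:u(0)=0,\ \nabla^2u\le t\},
\]
both subsets of $\R^{\T_n}$, and let $F_n(t):=\log|\tP_n(t)|$. The \emph{slack}
of $g\in P_n(t)$ is the nonnegative function $X:=t-\nabla^2g$.
\end{defn}

Subtracting the mean projects the hyperplane $\{u(0)=0\}$ orthogonally onto the
mean zero functions and divides volumes by $n$. Hence $|\tP_n(t)|=n|P_n(t)|$, and
$g-g(0)$ is uniform in $\tP_n(t)$ when $g$ is uniform in $P_n(t)$. The law of
such a $g$ is translation invariant, so $\E g=0$ and $\E X=t$. Also $X>0$ almost
surely, and $\bar X=t$ always. By scaling,
\begin{equation}\label{eq:scale}
F_n(\lambda t)=F_n(t)+(n^2-1)\log\lambda\qquad(\lambda>0).
\end{equation}

\medskip
\noindent\underline{Constants.} We fix $s\in\R^3_{>0}$ and put
$I:=\{t\in\R^3:s/2\le t\le2s\}$. The positive constants $C$ and $c$ may change
from line to line. They depend only on $s$ and, once it is chosen, on $w$.

\subsection{Convex geometry}

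We use two classical results. For the first, see \cite{Gard}.

\begin{thm}[Brunn--Minkowski]\label{thm:BM}
If $K_1,\dots,K_N\subset\R^m$ are bounded convex sets and $p_1,\dots,p_N$ are
positive numbers with sum $1$, then $|\sum_jp_jK_j|\ge\prod_j|K_j|^{p_j}$.
\end{thm}

The second is a standard consequence of the first; see \cite{Bor} or
\cite[Appendix III]{MS}.

\begin{thm}[Borell]\label{thm:Borell}
Let $Y$ be the value of a seminorm at a uniformly random point of a convex body.
Then $\p[Y>\tau\,\E Y]\le Ce^{-c\tau}$ for all $\tau>0$, and hence
$\E Y^2\le C(\E Y)^2$. The constants here are universal.
\end{thm}

\section{Characteristics of pinned polytopes}

\subsection{The cost of pinning}

\begin{lem}\label{lem:crude}
If $t\in I$ and $u\in\tP_n(t)$, then $L_ru\le C$ for each $r$, and
$\|u\|_\infty\le Cn^2$. Moreover $|F_n(t)|\le Cn^2\log n$.
\end{lem}

\begin{proof}
Adding (\ref{eq:DL}) for the indices $r+1$ and $r+2$ gives
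$L_ru\le t_{r+1}+t_{r+2}\le C$. So the first differences of $u$ along a lattice
line form an $n$-periodic sequence of mean zero that rises by at most $C$ per
step. They are therefore bounded by $Cn$ in absolute value, and
$\|u\|_\infty\le Cn^2$. The last claim follows, because $\tP_n(t)$ also contains
a cube of side $\min_rt_r/2$.
\end{proof}

\begin{defn}
For a set $\bb\subseteq\T_n$ containing $0$ and a function
$h:E(\T_n)\to\R_{>0}$, let
\[
Q_\bb(h):=\{u\in\R^{\T_n}:u|_\bb=0,\ \nabla^2u\le h\},\qquad
\Phi_\bb(h):=\log|Q_\bb(h)|.
\]
The volume is taken in $\R^{\T_n\setminus\bb}$, and is $1$ if $\bb=\T_n$.
\end{defn}

This polytope is bounded, by the preceding proof, and has $0$ in its interior.
Since $pQ_\bb(h)+(1-p)Q_\bb(h')\subseteq Q_\bb(ph+(1-p)h')$,
Theorem~\ref{thm:BM} shows that $\Phi_\bb$ is concave. In particular $F_n$, which
is $\Phi_{\{0\}}$ restricted to $\R^3_{>0}$, is concave.

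\begin{lem}\label{lem:pin}
Let $0\in\bb\subseteq\T_n$ and $t\in I$.
\begin{enumerate}
\item[(a)] If $h>0$ and $\bar h=t$, then
$\Phi_\bb(h)\le F_n(t)+C|\bb|\log n$.
\item[(b)] If $X$ is the slack of a uniformly random $g\in P_n(t)$, then
\[
\Phi_\bb(t)\ge\E\,\Phi_\bb(X)\ge F_n(t)-C|\bb|\log n.
\]
\end{enumerate}
\end{lem}

\begin{proof}
(a) Put $\delta=n^{-2}$. Letting the values on $\bb\setminus\{0\}$ range over
$[0,\delta]$ raises the Hessian by at most $2\delta$. Hence
\[
\Phi_\bb(h)+(|\bb|-1)\log\delta\le\Phi_{\{0\}}(h+2\delta).
\]
The function $\Phi_{\{0\}}$ is unchanged by translating its argument, as one sees
by projecting onto the mean zero functions. It is also concave. Averaging over
translations, and then using (\ref{eq:scale}), we get
\[
\Phi_{\{0\}}(h+2\delta)\le F_n(t+2\delta)\le F_n((1+C\delta)t)\le F_n(t)+C.
\]

(b) The first inequality is Jensen's, since $\E X=t$. For the second, let
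$u=g-g(0)$, and let $\rho$ be the density of the restriction $y$ of $u$ to
$\bb\setminus\{0\}$. The points of $\tP_n(t)$ that agree with $u$ on $\bb$ form
the set $u+Q_\bb(X)$, so $\log\rho(y)=\Phi_\bb(X)-F_n(t)$. Now $\E[1/\rho(y)]$ is
the volume of $\{\rho>0\}$, which is at most $(Cn^2)^{|\bb|}$ by
Lemma~\ref{lem:crude}. Thus
\[
F_n(t)-\E\,\Phi_\bb(X)=\E\log\frac1{\rho(y)}\le\log\E\frac1{\rho(y)}
\le C|\bb|\log n.\qedhere
\]
\end{proof}

\subsection{The volume of $P_n(t)$}

Let $B_n:=\{1,\dots,n-2\}^2$. For a positive function $h$ on the rhombi that meet
$B_n$, let $Z_n(h)$ be the log-volume of the set of functions $u:\Z^2\to\R$ that
vanish off $B_n$ and satisfy $\nabla^2u\le h$ on those rhombi.

\begin{lem}\label{lem:rate}
The limit $\sigma(t)=-\lim_nF_n(t)/n^2$ exists for $t\in I$, and
\[
|F_n(t)+n^2\sigma(t)|\le Cn\log n.
\]
\end{lem}

\begin{proof}
Let $m\ge n$ and $q=\lfloor m/n\rfloor$. In $\T_m$, let $\bb$ be the complement
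of the $q^2$ boxes $(in,jn)+B_n$, where $0\le i,j<q$. Then
$|\bb|=m^2-q^2(n-2)^2\le2mn+4m^2/n$. The boxes are separated, also around the
torus, by at least two layers of $\bb$, and no rhombus reaches across two
layers. So $Q_\bb(t)$ is a product over the boxes, and $\Phi_\bb(t)=q^2Z_n(t)$.
The two parts of Lemma~\ref{lem:pin} give
\[
|F_m(t)-q^2Z_n(t)|\le C(mn+m^2/n)\log m.
\]
The case $m=n$ reads $|F_n(t)-Z_n(t)|\le Cn\log n$. We also have
$|q^2/m^2-1/n^2|\le2/(mn)$ and $|F_n(t)|\le Cn^2\log n$. Writing
$a_n=F_n(t)/n^2$, we conclude that
\begin{equation}\label{eq:step}
|a_m-a_n|\le C\Big(\frac nm+\frac1n\Big)\log m\le\frac{C\log n}n
\qquad\text{if }n^2\le m\le n^4.
\end{equation}
Given any $m\ge n^2$, choose $j\ge0$ with $n^{2^{j+1}}\le m<n^{2^{j+2}}$, and
apply (\ref{eq:step}) to consecutive terms of the list
$n,n^2,n^4,\dots,n^{2^j},m$. This gives
\[
|a_m-a_n|\le C\sum_{i\ge0}\frac{2^i\log n}{n^{2^i}}\le\frac{C\log n}n.
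\]
So $(a_n)$ is a Cauchy sequence, and letting $m\to\infty$ proves the bound.
\end{proof}

As $s$ was arbitrary, $\sigma$ is defined on all of $\R^3_{>0}$. It is convex, it
satisfies $\sigma(\lambda t)=\sigma(t)-\log\lambda$ by (\ref{eq:scale}), and
$\f(t):=e^{-\sigma(t)}=\lim_n|P_n(t)|^{1/(n^2-1)}$.

\section{Upper bounds on the fluctuations of a Laplacian}\label{sec:lap}

In this section $g$ is uniform in $P_n(s)$, $X$ is its slack, and $-w$ is a
subgradient of $\sigma$ at $s$. That is,
\begin{equation}\label{eq:sub}
\sigma(s)-\sigma(t)\le w\cdot(t-s)\qquad\text{for all }t\in\R^3_{>0}.
\end{equation}
Taking $t=\lambda s$ gives $\log\lambda\le(\lambda-1)\,w\cdot s$ for all
$\lambda>0$, so $w\cdot s=1$. By Lemma~\ref{lem:rate},
\begin{equation}\label{eq:tangent}
F_n(t)\le F_n(s)+n^2\,w\cdot(t-s)+Cn\log n\qquad(t\in I).
\end{equation}
Define
\[
\Delta_wg(v):=\frac12\sum_{r=0}^2w_r\big(D_rg(v)+D_rg(v-d_r)\big).
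\]

\subsection{Dilating inside a set}

For $A\subseteq\T_n$, let $\partial A$ be the set of rhombi that have vertices
both inside and outside $A$, and let $S_A:=\sum_{v\in A}\Delta_wg(v)$.

\begin{lem}\label{lem:dilate}
For every $A\subseteq\T_n$, we have
$\E|S_A|\le C(n+|\partial A|)\sqrt{n\log n}$.
\end{lem}

\begin{proof}
Let $\bb$ consist of $0$ and all vertices of rhombi in $\partial A$, so that
$|\bb|\le1+4|\partial A|$. Fix a sample $g$ with $X>0$ and a real number $\eta$
with $|\eta|\le1/2$. Put
\[
h:=(1+\eta\chi)X,\qquad\text{where}\quad
\chi(e_r(v)):=\tfrac12\big(\one_A(v)+\one_A(v+d_r)\big).
\]
The map $u\mapsto(1+\eta\one_A)u$ sends $Q_\bb(X)$ into $Q_\bb(h)$. Indeed, on a
rhombus of $\partial A$ the function $u$ vanishes, while on any other rhombus $e$
it is multiplied by the constant $1+\eta\chi(e)$. Taking volumes,
\begin{equation}\label{eq:gain}
\Phi_\bb(X)+|A\setminus\bb|\log(1+\eta)\le\Phi_\bb(h).
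\end{equation}

Let $t=\bar h$. Since $X/2\le h\le2X$ and $\bar X=s$, we have $t\in I$. From the
definition of $\chi$ and from $w\cdot s=1$,
\[
n^2\,w\cdot(t-s)
=\eta\sum_{v\in A}\sum_{r=0}^2w_r\,\frac{X(e_r(v))+X(e_r(v-d_r))}2
=\eta|A|-\eta S_A.
\]
So Lemma~\ref{lem:pin}(a) and (\ref{eq:tangent}) give
\begin{equation}\label{eq:allowed}
\Phi_\bb(h)\le F_n(s)+\eta|A|-\eta S_A+C(n+|\bb|)\log n.
\end{equation}
Because $\log(1+\eta)\ge\eta-\eta^2$, we have
$|A\setminus\bb|\log(1+\eta)\ge\eta|A|-|\bb|-\eta^2n^2$. Comparing
(\ref{eq:gain}) with (\ref{eq:allowed}) now yields
\[
\eta S_A\le F_n(s)-\Phi_\bb(X)+\eta^2n^2+C(n+|\bb|)\log n.
\]
This holds for both signs of $\eta$. Take $|\eta|=\sqrt{(\log n)/n}$, which is at
most $1/2$, with the sign that makes the left side equal to $|\eta||S_A|$. Taking
expectations and applying Lemma~\ref{lem:pin}(b), we obtain
$|\eta|\,\E|S_A|\le C(n+|\bb|)\log n$, as required.
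\end{proof}

\subsection{Passing from sets to characters}

For integers $k,\ell\in(-n/2,n/2]$, let
$\psi_{k\ell}(v):=e^{2\pi i(kv_1+\ell v_2)/n}$, and write
$g=\sum_{k,\ell}\theta_{k\ell}\psi_{k\ell}$. Note that $\theta_{00}=0$.

\begin{lem}\label{lem:fourier}
If $w$ satisfies (\ref{eq:cone}), then for $(k,\ell)\ne(0,0)$,
\[
\E|\theta_{k\ell}|\le\frac{Cn^{3/2}\sqrt{\log n}}{\sqrt{k^2+\ell^2}}.
\]
\end{lem}

\begin{proof}
Write $\psi=\psi_{k\ell}$ and $\kappa=\sqrt{k^2+\ell^2}\ge1$. Let $\phi$ be the
real or the imaginary part of $\psi$, and let $A_\tau=\{\phi>\tau\}$. Since
$\phi+1=\int_{-1}^1\one_{A_\tau}\,d\tau$ and $\sum_v\Delta_wg(v)=0$,
\[
\sum_v\phi(v)\Delta_wg(v)=\int_{-1}^1S_{A_\tau}\,d\tau.
\]
Moreover,
\[
\int_{-1}^1|\partial A_\tau|\,d\tau
=\sum_{e\in E(\T_n)}\big(\max_e\phi-\min_e\phi\big)\le Cn\kappa.
\]
Lemma~\ref{lem:dilate} therefore gives
\begin{equation}\label{eq:tested}
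\E\Big|\sum_v\overline{\psi(v)}\,\Delta_wg(v)\Big|
\le C\kappa\,n^{3/2}\sqrt{\log n}.
\end{equation}

Put $x=e^{2\pi ik/n}-1$ and $y=1-e^{-2\pi i\ell/n}$. The operators $L_0,L_1,L_2$
multiply $\psi$ by $-|y|^2$, $-|x+y|^2$ and $-|x|^2$ respectively. By
(\ref{eq:DL}), $\Delta_w\psi=-\Lambda\psi$ with
\[
\Lambda=w_0|x|^2+(w_0-w_1+w_2)\operatorname{Re}(x\bar y)+w_2|y|^2.
\]
Condition (\ref{eq:cone}) is the inequality $(w_0-w_1+w_2)^2<4w_0w_2$, so this
Hermitian form in $(x,y)$ is definite. Hence
$|\Lambda|\ge c(|x|^2+|y|^2)\ge c\kappa^2/n^2$. The sum in (\ref{eq:tested})
equals $-n^2\Lambda\theta_{k\ell}$, and the lemma follows.
\end{proof}

\section{Concentration in the $\ell_\infty$ norm}

\subsection{Concentration under the cone condition}\label{ssec:main}

\begin{thm}\label{thm:main}
Let $s\in\R^3_{>0}$. Suppose that some supergradient of $\f$ at $s$, or some
subgradient of $\sigma$ at $s$, satisfies (\ref{eq:cone}). If $g$ is uniform in
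$P_n(s)$, then for all $\tau>0$,
\[
\p\big[\|g\|_\infty>\tau\,n^{3/2}\log n\big]\le Cn^2e^{-c\tau}.
\]
In particular, $\|g\|_\infty\le Cn^{3/2}\log^2n$ with probability tending to $1$,
and (\ref{eq:goal}) holds for every $\epsilon>0$.
\end{thm}

\begin{proof}
If $w'$ is a supergradient of $\f$ at $s$, then $w=w'/\f(s)$ satisfies
(\ref{eq:sub}), because $\log z\le z-1$. If $w'$ is a subgradient of $\sigma$,
then $w=-w'$ does. Condition (\ref{eq:cone}) is preserved by nonzero scalar
multiples, so Lemma~\ref{lem:fourier} applies in either case.

Each $|\theta_{k\ell}|$ is a seminorm of $g$. By translation invariance,
Parseval's identity and Theorem~\ref{thm:Borell}, every vertex $v$ satisfies
\[
\E\,g(v)^2=\sum_{k,\ell}\E|\theta_{k\ell}|^2
\le Cn^3\log n\sum_{(k,\ell)\ne(0,0)}\frac1{k^2+\ell^2}\le Cn^3\log^2n.
\]
Thus $\E|g(v)|\le Cn^{3/2}\log n$. Apply Theorem~\ref{thm:Borell} to $|g(v)|$ and
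take a union bound over the $n^2$ vertices. The last two assertions follow by
letting $\tau$ be a large multiple of $\log n$.
\end{proof}

\subsection{The cone condition when $s_0=s_1\le s_2$}

That the hypothesis holds for these $s$ is due to Narayanan
\cite[Section 7.2]{Nar}. We give a proof in the present notation. The idea of
placing a narrow ridge in a nearly flat patch comes from
\cite[Section 3.2]{Nar}. We first show that such patches are common.

\begin{lem}\label{lem:flat}
Let $X$ be the slack of a uniformly random $g\in P_n(s)$, let $R$ be a set of $N$
rhombi, and let $\delta>0$. Then
\[
\p\big[|X-s|\le\delta\text{ on }R\big]\ge2^{-N(1+\max_rs_r/\delta)}.
\]
\end{lem}

\begin{proof}
For $j\in\Z_{\ge0}^R$, let $K_j$ be the convex subset of $P_n(s)$ on which
$\lfloor X(e)/\delta\rfloor=j(e)$ for all $e\in R$, and let $p_j$ be its
probability. Discard those $j$ with $p_j=0$. The set $\sum_jp_jK_j$ lies in
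$P_n(s)$ and contains its centroid $0$, where $X=s$. On this set each $X(e)$ with
$e\in R$ varies by at most $\delta$. By Theorem~\ref{thm:BM}, the probability in
question is therefore at least $\prod_jp_j^{p_j}$. The weights $2^{-N-\|j\|_1}$
have sum at most $1$, so Gibbs' inequality gives
$\prod_jp_j^{p_j}\ge2^{-N-\sum_jp_j\|j\|_1}$. Finally,
$\sum_jp_j\|j\|_1\le\sum_{e\in R}\E X(e)/\delta\le N\max_rs_r/\delta$.
\end{proof}

\begin{lem}
If $s_0=s_1\le s_2$, then some subgradient of $\sigma$ at $s$ satisfies
(\ref{eq:cone}).
\end{lem}

\begin{proof}
The automorphisms of $\Z^2$ that permute $d_0,d_1,d_2$ permute the three types,
so $\sigma$ is a symmetric function. Take any $w$ satisfying (\ref{eq:sub}) and
average it over the permutations that fix $s$. Then $w_0=w_1$, and also $w_2=w_0$
if $s_2=s_0$. If $s_2>s_0$, then (\ref{eq:sub}) with $t=(s_2,s_1,s_0)$ gives
$w_2\le w_0$. Condition (\ref{eq:cone}) now reads $w_2(4w_0-w_2)>0$, so it
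remains to show that $w_2>0$.

Choose an integer $M>s_2/s_0$ and put $s'=(s_0,s_1,Ms_0)$. By (\ref{eq:sub}), it
suffices to prove that $\sigma(s')<\sigma(s)$. The ridge
\[
u(v):=s_0\max(M-|v_1|,0)\,\one_{\{v_2=0\}}
\]
has $|D_0u|\le s_0$, $|D_1u|\le s_0$ and $\max D_2u=Ms_0>s_2$. Fix $n_1$ so large
that a translate of $u$ is supported in $B_{n_1}$. This translate lies in the
polytope defining $Z_{n_1}(s')$ but not in the one defining $Z_{n_1}(s)$. So the
nonnegative function
\[
G(h):=Z_{n_1}(h+s'-s)-Z_{n_1}(h)
\]
is positive at $h=s$. It is continuous, since $Z_{n_1}$ is concave on an open
orthant. Hence there is a $\delta>0$ such that $G(h)\ge c$ whenever
$\|h-s\|_\infty\le\delta$.

Place $\lfloor n/n_1\rfloor^2$ copies of $B_{n_1}$ in $\T_n$ as in the proof of
Lemma~\ref{lem:rate}, and let $\bb$ be their complement. Let $X$ be the slack of
a uniformly random point of $P_n(s)$. Comparing the fibers of $\tP_n(s')$ and
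$\tP_n(s)$ over the same values on $\bb$ gives
\[
\frac{|\tP_n(s')|}{|\tP_n(s)|}
\ge\E\exp\big(\Phi_\bb(X+s'-s)-\Phi_\bb(X)\big).
\]
The exponent is a sum of one copy of $G(X)$ for each box, and by
Lemma~\ref{lem:flat} each copy has expectation at least $c$. Jensen's inequality
gives $F_n(s')-F_n(s)\ge c\lfloor n/n_1\rfloor^2$, so $\sigma(s')<\sigma(s)$.
\end{proof}

\subsection{Concentration of periodic honeycombs}

The vertices of the honeycomb of a hive are the gradients of the hive on the unit
triangles. Their displacements from the honeycomb of the quadratic are thus
bounded by a constant times the largest first difference of $g$. Suppose that
$\|g\|_\infty\le H$ with $H\ge1$, and let $d=\pm d_r$. Since $L_rg\le C$, every
integer $j\ge1$ satisfies
\[
-2H\le g(v+jd)-g(v)\le j\big(g(v+d)-g(v)\big)+Cj^2.
\]
Taking $j=\lceil\sqrt H\,\rceil$ and using both signs of $d$ bounds all first
differences by $C\sqrt H$. Under the hypothesis of Theorem~\ref{thm:main}, with
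probability tending to $1$, every vertex of the honeycomb is therefore displaced
by $O(n^{3/4}\log n)$. The corresponding bound in \cite{Nar} is
$O(n^{7/8+\epsilon})$.

\end{document}
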